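\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,mdframed,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\tO}{\tilde{O}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\one}{\mathbf{1}}

\title{Detecting Induced Claws and Other Four-Vertex Forests\\ in $\tilde O(m^{\omega/2})$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that finds an induced claw ($K_{1,3}$) in a graph with $n$ vertices and $m$ edges, or reports that the graph is claw-free, in $\tO(n+m^{\omega/2})$ time, where $\omega$ is the matrix multiplication exponent. The previous bounds were $\tO(m^{2\omega/(\omega+1)})$ with randomization [Vassilevska Williams, Wang, Williams, Yu, SODA 2015] and $O(m^{(\omega+1)/2})$ without it [Kloks, Kratsch, M\"uller, IPL 2000]. For $\omega\le 9/4$, the exponents $1.385$ and $1.625$ both drop to $1.125$. The new bound is optimal unless triangles can be detected polynomially faster than matrices can be multiplied. It also gives the first deterministic $\tO(n^\omega)$-time algorithm for the problem.

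The algorithm covers the edges by dense sets, at most two per vertex. This cover splits the work into small matrix products of total size $O(m)$, in which claws can be counted exactly.

We obtain the same running time for every four-vertex forest with at least one edge, using randomization only for $2K_2$. Reaching this time for any other four-vertex pattern would improve the best known algorithm for triangles, $4$-cycles or $4$-cliques.
\end{abstract}

\section{Introduction}
Deciding whether a graph $G$ contains a fixed pattern $F$ as an induced subgraph is a basic algorithmic task. It underlies the recognition of many graph classes, and its smallest cases serve as reference problems in fine-grained complexity. Among the three-vertex patterns, only the triangle and its complement lack linear-time algorithms. Triangles can be detected in $O(n^\omega)$ time~\cite{IR78} and in $O(m^{2\omega/(\omega+1)})$ time~\cite{AYZ97}. Here $\omega<2.372$~\cite{ADV25}, and a recent preprint gives $\omega\le 9/4$~\cite{Ope26}.

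For four-vertex patterns, the goal has been to match these two bounds. Vassilevska Williams, Wang, Williams and Yu~\cite{VWWY15} matched the first for all patterns except $K_4$ and its complement. They matched the second when $C_4$ and its complement are excluded as well. Their method is randomized, and they derandomized it for the diamond. Two recent works go below triangle time for particular patterns. Abboud, Akmal and Fischer~\cite{AAF26} do so for induced $C_4$ among combinatorial algorithms. Censor-Hillel, Even, Vassilevska Williams and Wallheimer~\cite{CEVW26} do so for diamonds when the graph has many copies.

This paper concerns the \emph{claw} $K_{1,3}$, whose absence defines one of the most studied graph classes. To our knowledge, the fastest deterministic claw detection algorithms take $O(m^{(\omega+1)/2})$ time~\cite{KKM00} or the time for $4$-clique detection~\cite{EG04}. Both are at least cubic in $n$ on dense graphs, even if $\omega=2$. The randomized bound for sparse graphs is at least $m^{4/3}$, again even if $\omega=2$. In contrast, the reduction from triangle detection produces dense graphs, so it only suggests a lower bound of $m^{\omega/2}$. This leaves the following question.
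\begin{center}
\emph{What is the complexity of recognizing claw-free graphs, and does it depend on randomness?}
\end{center}
We show that the known lower bound is the right answer, and that a deterministic algorithm attains it. The reason is structural. A claw-free graph is a union of dense pieces that overlap as the cliques of a line graph do, and the pieces can be found in near-linear time.

\subsection{Our Contribution}
Throughout, $G$ has $n$ vertices, $m$ edges and maximum degree $\Delta$. Our main result is the following.

\begin{theorem}[Claws]\label{thm:claw}
There is a deterministic algorithm that finds an induced claw in $G$, or reports that none exists, in time
\[
\tO\big(n+m\cdot\min(\Delta,\sqrt m)^{\omega-2}\big).
\]
In particular, it runs in $\tO(n+m^{\omega/2})$ time and in $\tO(n^\omega)$ time.
\end{theorem}

If $\omega=2$, the running time is almost linear in the input size. With schoolbook multiplication, we get a deterministic combinatorial algorithm that takes $\tO(n+m\Delta)$ time.

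Our second result concerns $2K_2$, two disjoint edges with no edge between them. Its previous bound was $\tO(m^{(4\omega-1)/(2\omega+1)})$~\cite{VWWY15}, which is worse than the bound for triangles.

\begin{theorem}[Induced Matchings]\label{thm:2k2}
There is a deterministic $\tO(n+m^{\omega/2})$-time algorithm that either correctly reports that $G$ has an induced $2K_2$, or outputs a set of $O(\sqrt m)$ vertices that contains every induced $2K_2$ of $G$.
\end{theorem}

Together with known algorithms and two short arguments, these theorems cover all five four-vertex forests that have an edge. See Table~\ref{tab}.

\begin{theorem}[Four-Vertex Forests]\label{thm:forests}
Let $F$ be a four-vertex forest with at least one edge. Whether $G$ contains an induced $F$ can be decided in $\tO(n+m^{\omega/2})$ time. The algorithm is deterministic for $F\ne 2K_2$, and is correct with high probability for $F=2K_2$.
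\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Pattern & Previous exponent of $m$ & This paper\\
\midrule
$K_{1,3}$ & $1.625$ deterministic~\cite{KKM00}, $1.385$ randomized~\cite{VWWY15} & $1.125$ deterministic\\
$2K_2$ & $1.455$ randomized~\cite{VWWY15} & $1.125$ randomized\\
$K_2+2K_1$, $P_3+K_1$ & $1.385$~\cite{VWWY15} & $1.125$ deterministic\\
$P_4$ & $1$~\cite{CPS85} & \\
\bottomrule
\end{tabular}
\caption{Exponents for $\omega=9/4$, rounded up. For $\omega=2.372$, the new exponent is $1.186$.}\label{tab}
\end{table}

Standard reductions show that the claw bound is conditionally tight, and that the list of patterns cannot be extended without a further breakthrough.

\begin{theorem}[Lower Bounds]\label{thm:lb}
Let $F$ have four vertices, let $\gamma\ge1$, and suppose that an induced $F$ can be detected in $\tO(n+m^\gamma)$ time.
\begin{enumerate}
\item If $F$ is $K_{1,3}$, $P_3+K_1$ or $K_2+2K_1$, then triangles can be detected in $\tO(n^{2\gamma})$ time.
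\item If $F$ contains a triangle, then triangles can be detected in $\tO(n+m^\gamma)$ time.
\item If $F=C_4$, then (not necessarily induced) $4$-cycles can be detected in $\tO(n+m^\gamma)$ time.
\item If $F=4K_1$, then $4$-cliques can be detected in $\tO(n^{2\gamma})$ time.
\end{enumerate}
\end{theorem}

The best known bounds for the problems in items 2 and 3 are at least $m^{4/3}$~\cite{AYZ97}, and for item 4 at least $n^3$~\cite{EG04}. Unless one of these is improved, the forests with an edge are exactly the four-vertex patterns detectable in $\tO(n+m^{\omega/2})$ time. We have no matching lower bound for $2K_2$, and we do not improve the bounds for induced $C_4$.

\subsection{Technical Overview}
Earlier claw algorithms follow one of two routes, as do the diamond algorithms reviewed in~\cite{CEVW26}. The structural route looks for an independent triple in each neighborhood separately~\cite{KKM00}. The algebraic route computes a linear combination of pattern counts~\cite{VWWY15}. Each route meets an obstacle.

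\paragraph{Challenge 1: neighborhoods overlap.}
In the line graph of $K_k$ we have $m=\Theta(k^3)$, while the neighborhoods span $\Theta(k^4)=\Theta(m^{4/3})$ edges in total. So we cannot afford to read them one at a time. Grouping nearby vertices into balls does not help either, because a ball of radius two is the whole graph.

\paragraph{Challenge 2: the count has an unwanted term.}
Matrix multiplication yields the number of claws plus four times the number of independent $4$-sets. Reducing modulo $4$ removes the second term but may also erase the first. This is why the algebraic route needs random subsampling.

\paragraph{Our approach: two bags per vertex.}
We take a maximal independent set and call its vertices \emph{pivots}. The closed neighborhoods of the pivots are our first \emph{bags}. The edges that lie in none of them form a graph whose connected components are the remaining bags. If $G$ is claw-free, then each vertex is in at most two bags, and no bag has five independent vertices. The bags are therefore dense, and their squared sizes sum to $O(m)$.

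After some tests inside single bags, any remaining claw has its center and two leaves in the neighborhood of one pivot. That neighborhood has no independent triple, so the unwanted term vanishes and we obtain an exact count. This resolves Challenge 2.

The count involves a fourth vertex $z$ outside the pivot's bag. The neighbors of $z$ in that bag lie in its intersections with the two bags of $z$. Hence the computation splits into one matrix product per triple of bags, and the three dimensions of the product are the sizes of the pairwise intersections. All these matrices together have $O(m)$ entries. This resolves Challenge 1.

\paragraph{Induced matchings.}
A $2K_2$-free graph has a vertex cover $C$ of size $O(\sqrt m)$, but the set $Y$ of remaining vertices may be much larger. We cannot afford to intersect the $Y$-neighborhoods of all pairs in $C$. Instead, we show that at each $a\in C$ the relevant differences of neighborhoods form a laminar family. We traverse this family by listing only the changes between nested sets. A single matrix product on $C$ then counts the copies that meet $Y$.

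\subsection{Related Work}
Classifying the vertices of a claw-free graph by their neighbors in a maximal independent set goes back to Minty~\cite{Min80} and Sbihi~\cite{Sbi80}; see also~\cite{LP86}. Claim~\ref{cl:clique} is an algorithmic form of the fact behind the \emph{free components} of Nobili and Sassano~\cite{NS21}. These works compute maximum independent sets in graphs that are promised to be claw-free. Much finer decompositions are due to Chudnovsky and Seymour~\cite{CS08} and to Faenza, Oriolo and Stauffer~\cite{FOS14}. We do not need them. The bound $\Delta=O(\sqrt m)$ for claw-free graphs is from~\cite{KKM00}.

The nesting of neighborhoods that we use for $2K_2$ is standard. In complemented form, it is central to work on induced $C_4$~\cite{GS19,AAF26}. For hardness of induced pattern detection see~\cite{FKLL15,DVV19,DV22}. For algorithms for larger patterns see~\cite{BKS18,DVV19}, and~\cite{AK26} for sparse host graphs.

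\subsection*{Roadmap}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:claw} and~\ref{sec:2k2} prove Theorems~\ref{thm:claw} and~\ref{thm:2k2}. Section~\ref{sec:lb} gives the reductions, and Section~\ref{sec:add} completes Theorem~\ref{thm:forests}. A standard data structure is deferred to Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}
All copies of patterns are induced unless we say otherwise. We work in the word-RAM model, and $\tO$ hides factors polylogarithmic in $n$. We sort the adjacency lists, so an adjacency test takes $O(\log n)$ time. We assume $m\ge1$, since the problems are trivial otherwise.

\paragraph{Graph Theory Notation.}
We write $N(v)$ for the neighborhood of $v$, and $N[v]=N(v)\cup\{v\}$. For a vertex set $S$, $e(S)$ is the number of edges inside $S$. The vertex of degree three in a claw is its \emph{center}, and the other three are its \emph{leaves}. A vertex of $G$ is a \emph{center} if it is the center of some claw.

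We use Tur\'an's theorem in the following form. If $S$ has no independent set of size $r+1$, then
\begin{equation}\label{eq:turan}
e(S)\ \ge\ \frac{|S|^2}{2r}-\frac{|S|}{2}.
\end{equation}

\paragraph{Matrix Multiplication.}
Formally, $\omega\in[2,3]$ is any constant such that two $k\times k$ matrices of $O(\log n)$-bit integers can be multiplied deterministically in $\tO(k^\omega)$ time. As usual, we suppress the arbitrarily small constant that is lost when quoting a bound on the exponent. Let $\MM(a,b,c)$ be the time to multiply an $a\times b$ matrix by a $b\times c$ matrix. Cutting into square blocks of side $\min(a,b,c)$ gives
\begin{equation}\label{eq:rect}
\MM(a,b,c)=\tO\big((ab+bc+ca)\cdot\min(a,b,c)^{\omega-2}\big).
\end{equation}

\begin{lemma}\label{lem:triple}
Given a vertex set $S$ and a number $e\ge e(S)$, we can find an independent triple in $S$, or report that there is none, in $\tO(\min(|S|,\sqrt e+1)^\omega)$ time.
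\end{lemma}
\begin{proof}
Let $k=\lfloor2\sqrt e\rfloor+3$. Since $k(k-2)/4>e$, any $k$ vertices of $S$ contain an independent triple by~\eqref{eq:turan}. So it suffices to examine $\min(|S|,k)$ vertices of $S$. We search for a triangle in their complement graph by squaring its adjacency matrix.
\end{proof}

\section{Detecting Claws}\label{sec:claw}
This section proves Theorem~\ref{thm:claw}. We first delete isolated vertices, so that $n\le 2m$. Let $D=\min(\Delta,\sqrt m)$.

Given a center $v$, Lemma~\ref{lem:triple} with $S=N(v)$ and $e=m$ finds a claw in $\tO(D^\omega)\le\tO(mD^{\omega-2})$ time. It is therefore enough to \emph{expose a center}, by which we mean naming at most two vertices of which one is a center. If $\Delta>2\sqrt m+2$, then a vertex of maximum degree is a center by~\eqref{eq:turan}. So we may assume $\Delta=O(D)$, and our goal is a running time of $\tO(m\Delta^{\omega-2})$.

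\paragraph{Definitions.}
Compute a maximal independent set $I$ greedily, and call its vertices \emph{pivots}. The \emph{pivots of $v$} are the elements of $N[v]\cap I$. Every vertex has at least one. An edge is \emph{crossing} if its endpoints have no common pivot, and its endpoints are then \emph{crossing neighbors} of each other. A \emph{crossing component} is the vertex set of a connected component of the graph formed by the crossing edges. The \emph{bags} are the sets $N[p]$ for $p\in I$ and the crossing components.

A claw is \emph{anchored} at a pivot $p$ if its center and two of its leaves are in $N(p)$, and its third leaf is outside $N[p]$.

The proof rests on two lemmas.

\begin{lemma}[Cover]\label{lem:cover}
In $\tO(m)$ time we can either expose a center, or compute the bags and certify the following.
\begin{enumerate}
\item[(B1)] Every vertex has at most two pivots, and every endpoint of a crossing edge has exactly one.
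\item[(B2)] Every vertex is in at most two bags, and every edge has both endpoints in some bag.
\item[(B3)] Every bag has at most $2\Delta$ vertices, and $\sum_U|U|^2\le 32m$, where $U$ ranges over the bags.
\end{enumerate}
\end{lemma}

\begin{lemma}[Anchored Claws]\label{lem:anchored}
Suppose that (B1)--(B3) hold and that no pivot is a center. Then in $\tO(m\Delta^{\omega-2})$ time we can find an anchored claw or report that there is none.
\end{lemma}

We also use the following fact several times.

\begin{observation}\label{obs:cross}
If $v$ has exactly one pivot $p$, then its crossing neighbors are the vertices of $N(v)\setminus N[p]$. If two of them are nonadjacent, then they form a claw with $p$ and the center $v$.
\end{observation}

\begin{mdframed}[frametitle={Algorithm \textsc{FindClaw}}]
Stop as soon as a claw is found or a center is exposed.
\begin{enumerate}
\item Compute the bags using Lemma~\ref{lem:cover}.
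\item For each pivot $p$, search for an independent triple in $N(p)$.
\item For each crossing component $Q$ and each $v\in Q$, test whether $v$ has two nonadjacent crossing neighbors.
\item Search for an anchored claw using Lemma~\ref{lem:anchored}.
\item Report that $G$ is claw-free.
\end{enumerate}
\end{mdframed}

\begin{proof}[Proof of Theorem~\ref{thm:claw} using Lemmas~\ref{lem:cover} and~\ref{lem:anchored}]
\emph{Running time.} Step 2 takes $\tO(|N[p]|^\omega)$ time for each pivot $p$. For Step 3, let $X$ be the $Q\times Q$ adjacency matrix of the crossing edges, and let $\bar A$ be the adjacency matrix of the complement of $G[Q]$. Then $v$ has two nonadjacent crossing neighbors exactly when $\sum_u(X\bar A)[v,u]\,X[v,u]>0$. So Step 3 takes $\tO(|Q|^\omega)$ time for each $Q$. By (B3),
\begin{equation}\label{eq:bags}
\sum_U|U|^\omega\le(2\Delta)^{\omega-2}\sum_U|U|^2=O(m\Delta^{\omega-2}).
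\end{equation}
The two lemmas bound Steps 1 and 4.

\emph{Correctness.} Whenever the algorithm stops early, it has found a claw or exposed a center. Suppose that Steps 1--3 find nothing and that $G$ has a claw with center $v$. We show that this claw is anchored. By Step 2, $v$ is not a pivot.

We first find a pivot $p$ of $v$ such that $N[p]$ contains two of the leaves. If $v$ has two pivots, then it is on no crossing edge by (B1). Each of the three leaves then shares a pivot with $v$, and two of them share the same one. If $v$ has a single pivot $p$, then $N(v)\setminus N[p]$ is a clique by Step 3, so it contains at most one leaf.

Let $x,y\in N[p]$ be these two leaves. They are nonadjacent, so both are in $N(p)$. The third leaf is not $p$, because it is not adjacent to $x$. It is not in $N(p)$, by Step 2. So the claw is anchored at $p$, and Step 4 finds a claw.
\end{proof}

\subsection{Covering the Edges by Bags}
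The main point is that crossing components are dense. We say that a component \emph{uses} the pivots of its vertices.

\begin{claim}\label{cl:clique}
Assume (B1), and let $Q$ be a crossing component that uses at least three pivots. In $\tO(\sum_{v\in Q}\deg v)$ time we can expose a center or certify that $Q$ is a clique.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:cover} using Claim~\ref{cl:clique}]
A vertex with three pivots is a center. If $uv$ is a crossing edge and $v$ has two pivots, then these pivots and $u$ are the leaves of a claw with center $v$. So one scan of the graph exposes a center or certifies (B1).

Property (B2) follows from (B1). A vertex with two pivots is in two bags of the form $N[p]$ and in no crossing component. A vertex with one pivot is in one bag of the form $N[p]$ and in at most one crossing component. A crossing edge lies in a crossing component. Any other edge lies in $N[p]$, where $p$ is a common pivot of its endpoints.

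For (B3), we apply Claim~\ref{cl:clique} to each component that uses at least three pivots. If no center is exposed, then every bag is a clique, or is a set $N[p]$, or is contained in $N(p)\cup N(q)$ for two pivots $p,q$. In each case it has at most $2\Delta$ vertices.

Next we compute $e(U)$ for all bags $U$, which takes $\tO(m)$ time by (B2). Suppose that $|U|^2>8e(U)+4|U|$ for some bag. By~\eqref{eq:turan}, $U$ has five independent vertices. If $U=N[p]$, then $p$ is a center. If $U\subseteq N(p)\cup N(q)$, then three of the five vertices are adjacent to the same one of $p,q$, which is then a center. If there is no such bag, then (B2) gives
\[
\sum_U|U|^2\le\sum_U\big(8e(U)+4|U|\big)\le16m+8n\le32m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:clique}]
Each vertex of $Q$ has a single pivot. Hence an edge inside $Q$ is crossing exactly when its endpoints have different pivots.

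Some $b\in Q$ has crossing neighbors $a,c$ with different pivots. Otherwise the pivots would alternate between two values along every path of crossing edges, and $Q$ would use only two pivots. One scan of $Q$ finds $a,b,c$, and their three pivots are distinct. If $a$ and $c$ are nonadjacent, then $b$ is a center by Observation~\ref{obs:cross}.

Otherwise we grow a clique $K$, starting from $\{a,b,c\}$. We visit the other vertices of $Q$ in breadth-first order along crossing edges, so each new vertex $w$ has a crossing neighbor $u\in K$. By counting the neighbors of $w$ in $K$, we test in $\tO(\deg w)$ time whether $w$ is adjacent to all of $K$. If it is, we add $w$ to $K$. If all vertices are added, then $Q$ is a clique.

Suppose instead that $w$ is not adjacent to some $u'\in K$. Choose $r\in\{a,b,c\}$ whose pivot differs from the pivots of $u$ and $w$. Then $ur$ is a crossing edge. We show that $u$ or $r$ is a center, using Observation~\ref{obs:cross}.
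\begin{itemize}
\item If $w$ is not adjacent to $r$, then $w$ and $r$ are nonadjacent crossing neighbors of $u$.
\item If $w$ is adjacent to $r$, then $w$ is a crossing neighbor of both $u$ and $r$, and $u'\notin\{u,r\}$. The pivots of $u$ and $r$ differ, so $u'$ is a crossing neighbor of at least one of them. That vertex has the nonadjacent crossing neighbors $w$ and $u'$.\qedhere
\end{itemize}
\end{proof}

\subsection{Counting Anchored Claws}
For a pivot $p$ and a vertex $z\notin N[p]$, let $S_{p,z}=N(p)\cap N(z)$. Consider the triples $(p,z,x)$ with $x\in S_{p,z}$. Each consists of an ordered edge $(x,z)$ and a pivot of $x$. So there are at most $4m$ of them, and we can list all nonempty sets $S_{p,z}$ in $\tO(m)$ time. The next lemma evaluates a sum for every such triple.

\begin{lemma}[Local Products]\label{lem:local}
Assume (B1)--(B3). For each pivot $p$, let $M_p$ be a given $N(p)\times N(p)$ matrix of $O(\log n)$-bit integers. In $\tO(m\Delta^{\omega-2})$ total time we can compute
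\[
\sum_{y\in S_{p,z}}M_p[x,y]
\]
for all pivots $p$, all $z\notin N[p]$ and all $x\in S_{p,z}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:anchored} using Lemma~\ref{lem:local}]
Fix a pivot $p$. Let $H$ be the complement of $G[N(p)]$, let $B$ be its adjacency matrix, and let $d$ be its degree vector. Since $p$ is not a center, $H$ is triangle-free.

Fix $z\notin N[p]$, and write $S=S_{p,z}$ and $R=N(p)\setminus S$. Let $\one_S$ be the indicator vector of $S$, and let $s=B\one_S$. Thus $s(x)$ is the number of $H$-neighbors of $x$ in $S$.

A claw anchored at $p$ with outer leaf $z$ consists of an edge $xy$ of $H[R]$ and a center $v\in S$ that is $H$-adjacent to neither $x$ nor $y$. Because $H$ is triangle-free, no vertex is $H$-adjacent to both. So the edge $xy$ has exactly $|S|-s(x)-s(y)$ centers. Summing over the edges of $H[R]$, the number of such claws is
\begin{equation}\label{eq:kappa}
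\kappa(p,z)=|S|\cdot|E(H[R])|-\sum_{x\in R}s(x)\big(d(x)-s(x)\big).
\end{equation}

The set $R$ may be much larger than $S$, so we rewrite both terms as sums over $S$. First,
\[
|E(H[R])|=|E(H)|-\sum_{x\in S}d(x)+\frac12\sum_{x\in S}s(x).
\]
Second, $B$ is symmetric, so $\sum_{x\in N(p)}s(x)d(x)=\one_S^{\top}Bd$ and $\sum_{x\in N(p)}s(x)^2=\one_S^{\top}B^2\one_S$. Subtracting the terms with $x\in S$ gives
\[
\sum_{x\in R}s(x)\big(d(x)-s(x)\big)=\sum_{x\in S}\Big[(Bd)(x)-(B^2\one_S)(x)-s(x)\big(d(x)-s(x)\big)\Big].
\]

We compute $B$, $B^2$, $d$, $Bd$ and $|E(H)|$ for every pivot, within the time bound~\eqref{eq:bags}. We then apply Lemma~\ref{lem:local} twice, with $M_p=B$ and with $M_p=B^2$. This gives $s(x)$ and $(B^2\one_S)(x)$ for all $x\in S$. Each $\kappa(p,z)$ with $S\neq\emptyset$ now takes $O(|S|)$ time to evaluate, and $\kappa(p,z)=0$ when $S=\emptyset$.

If all these counts are zero, there is no anchored claw. Otherwise, take one pair with $\kappa(p,z)>0$ and compute the whole vector $s$. Find an edge $xy$ of $H[R]$ with $s(x)+s(y)<|S|$, and scan $S$ for a center. This takes $\tO(|N(p)|^2)=\tO(m)$ time.
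\end{proof}

\subsection{Local Products}
\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $A$ be the adjacency matrix of $G$. We only ever build small submatrices of it. Fix a pivot $p$ and let $P=N[p]$. For each bag $U\ne P$, call $P\cap U$ a \emph{cell}. The cells are pairwise disjoint by (B2). They are contained in $N(p)$, since $P$ is the only bag that contains $p$.

Let $z\notin P$ and $y\in S_{p,z}$. The edge $yz$ lies in some bag $U$, and $U\ne P$ because $z\notin P$. So $y$ is in a cell, and the bag that defines this cell contains $z$. Consequently, if $x\in S_{p,z}$ is in the cell $P\cap U$, then $z\in U$ and
\begin{equation}\label{eq:split}
\sum_{y\in S_{p,z}}M_p[x,y]=\sum_{U'\ni z}\ \sum_{y\in P\cap U'}M_p[x,y]\,A[y,z].
\end{equation}
The outer sum is over the at most two bags that contain $z$.

For each ordered pair $U,U'$ of bags other than $P$, possibly equal, we compute the product
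\[
M_p[P\cap U,\ P\cap U']\ \cdot\ A[P\cap U',\ U\cap U'],
\]
provided that all three intersections are nonempty. Each inner sum in~\eqref{eq:split} is an entry of one of these products, or is an empty sum. So each requested value is a sum of at most two computed entries.

To enumerate the products, we first sort the at most $4n$ triples $(U,U',v)$ with $v\in U\cap U'$. This lists all nonempty intersections of two bags. For each $P$, we then try the at most $|P|^2$ ordered pairs of nonempty cells. By (B3), this takes $\tO(m)$ time in total.

By~\eqref{eq:rect} and (B3), building and multiplying the matrices for $(P,U,U')$ takes time $\tO(\Delta^{\omega-2})$ times
\[
|P\cap U|\,|P\cap U'|+|U\cap P|\,|U\cap U'|+|U'\cap P|\,|U'\cap U|.
\]
We sum this expression over all ordered triples of bags. By symmetry, its three terms have the same sum. By (B2), every bag $W$ satisfies $\sum_U|W\cap U|\le2|W|$. So the total is at most
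\[
3\sum_W\Big(\sum_U|W\cap U|\Big)^2\le12\sum_W|W|^2=O(m).\qedhere
\]
\end{proof}

\section{Detecting Induced Matchings}\label{sec:2k2}
This section proves Theorem~\ref{thm:2k2}. To \emph{reject} means to report that $G$ contains a $2K_2$.

Compute a maximal matching, and let $\mu$ be its size. If $G$ is $2K_2$-free, then every two matching edges are joined by an edge, so $\mu+\binom\mu2\le m$. We therefore reject if $\mu>\sqrt{2m}$. Otherwise, let $C$ be the set of matched vertices and let $Y=V(G)\setminus C$. Then $|C|=O(\sqrt m)$ and $Y$ is independent. It remains to decide whether some $2K_2$ meets $Y$.

\paragraph{Definitions.}
For $a\in C$, let $Y(a)=N(a)\cap Y$. Fix a linear order $\prec$ on $C$ along which $|Y(a)|$ is nondecreasing, and let
\[
L(a)=\{b\in C: b\prec a\text{ and $b$ is not adjacent to }a\}.
\]
For $y\in Y(a)$, let $r_a(y)$ be the number of $b\in L(a)$ with $y\notin Y(b)$.

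A $2K_2$ has at most two vertices in $Y$. It has two exactly when its edges are $ay$ and $by'$, where $a,b\in C$ are nonadjacent, $y\in Y(a)\setminus Y(b)$ and $y'\in Y(b)\setminus Y(a)$. So there is no such copy if and only if
\begin{equation}\label{eq:nested}
Y(b)\subseteq Y(a)\qquad\text{for all $a\in C$ and $b\in L(a)$.}
\end{equation}

\begin{lemma}\label{lem:mult}
After $\tO(n+m)$ preprocessing time, each $a\in C$ can be handled deterministically in $\tO(|C|+|Y(a)|)$ time, with one of two outcomes. Either we correctly reject, or we certify that $Y(b)\subseteq Y(a)$ for all $b\in L(a)$ and compute $r_a(y)$ for all $y\in Y(a)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:2k2} using Lemma~\ref{lem:mult}]
Apply the lemma to every $a\in C$, in total time $\tO(n+m+|C|^2)=\tO(n+m)$. If it never rejects, then~\eqref{eq:nested} holds, and only copies with exactly one vertex in $Y$ remain to be considered.

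Such a copy has edges $ay$ and $bb'$, where $y\in Y(a)$, and the vertices $b,b'\in C$ are adjacent to neither $a$ nor $y$. Since $Y(a)\not\subseteq Y(b)$, condition~\eqref{eq:nested} forces $b\prec a$, and likewise $b'\prec a$. So the copies with a given edge $ay$ correspond to the edges inside
\[
R_{a,y}=\{b\in L(a):y\notin Y(b)\}.
\]

We count the nonadjacent pairs in $R_{a,y}$ by their $\prec$-larger member $b$. The smaller member lies in $L(a)\cap L(b)$. Conversely, if $b\in R_{a,y}$, then every $b'\in L(a)\cap L(b)$ is in $R_{a,y}$, because $Y(b')\subseteq Y(b)$. Therefore
\[
e(R_{a,y})=\binom{r_a(y)}2-\sum_{b\in R_{a,y}}|L(a)\cap L(b)|.
\]
Each $b\in L(a)$ belongs to $R_{a,y}$ for exactly $|Y(a)|-|Y(b)|$ vertices $y\in Y(a)$. So the number of copies with exactly one vertex in $Y$ is
\[
\sum_{a\in C}\Bigg[\sum_{y\in Y(a)}\binom{r_a(y)}2-\sum_{b\in L(a)}\big(|Y(a)|-|Y(b)|\big)\cdot|L(a)\cap L(b)|\Bigg].
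\]
One product of $|C|\times|C|$ matrices gives all the numbers $|L(a)\cap L(b)|$, in $\tO(m^{\omega/2})$ time. We reject if the count is positive, and output $C$ otherwise.
\end{proof}

\subsection{Processing One Vertex of the Cover}
We prove Lemma~\ref{lem:mult} with the help of the following data structure. Its proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:diff}
After $\tO(n+m)$ deterministic preprocessing time, we can list the symmetric difference $Y(a)\triangle Y(b)$ for any $a,b\in C$. The delay before each element, and before termination, is $O(\log n)$.
\end{lemma}

Fix $a\in C$. For $b\in L(a)$, let $T_b=Y(a)\setminus Y(b)$. In a $2K_2$-free graph, these sets form a laminar family.

\begin{claim}\label{cl:laminar}
Suppose that $G$ is $2K_2$-free. If $b'\prec b$ are in $L(a)$ and $T_b\cap T_{b'}\neq\emptyset$, then $T_b\subseteq T_{b'}$.
\end{claim}
\begin{proof}
Let $y\in T_b\cap T_{b'}$. If $b$ and $b'$ were adjacent, then $ay$ and $bb'$ would form a $2K_2$. So $b'\in L(b)$, and $Y(b')\subseteq Y(b)$ by~\eqref{eq:nested}.
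\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mult}]
For each $b\in L(a)$ with $|Y(b)|=|Y(a)|$, we reject unless $Y(b)=Y(a)$. This is correct by~\eqref{eq:nested}, and such vertices $b$ contribute nothing to $r_a$. We split the other vertices of $L(a)$ into $O(\log n)$ groups, where group $j$ consists of those with
\[
2^j\le|Y(a)|-|Y(b)|<2^{j+1}.
\]
Each group is processed separately and is arranged into \emph{chains}.

\begin{mdframed}[frametitle={Algorithm \textsc{ProcessGroup}}]
Initially no vertex is marked. For each $b$ in the group, in increasing $\prec$-order, obtain one element $y$ of $Y(a)\triangle Y(b)$ and do the following.
\begin{enumerate}
\item If $y$ is unmarked, start a new chain with first member $b$. List $Y(a)\triangle Y(b)$, and reject as soon as a listed vertex is already marked or is outside $Y(a)$. Mark the listed vertices with the new chain.
\item If $y$ is marked with a chain whose last member is $\ell$, list $Y(\ell)\triangle Y(b)$. Reject as soon as a listed vertex is outside $Y(a)\cap Y(b)$. Append $b$ to the chain.
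\end{enumerate}
\end{mdframed}

\emph{Steps that do not reject.} In case 1, the test shows that $Y(b)\subseteq Y(a)$, and the marked set is $T_b$. The sets marked by different chains are disjoint. In case 2, we already know that $Y(\ell)\subseteq Y(a)$, and the test shows that $Y(\ell)\subseteq Y(b)\subseteq Y(a)$. Hence $T_b\subseteq T_\ell$, and the listed set is $T_\ell\setminus T_b$.

So the sets $T_b$ shrink along each chain. Every vertex of $Y(a)$ is listed at most twice: once when it is marked, and once when it leaves the sets of its chain. By recording where it leaves, we learn how many members $b$ of the group have it in $T_b$. Adding these numbers over all groups gives $r_a$.

\emph{Running time.} The steps that do not reject list at most $2|Y(a)|$ vertices per group, in addition to one vertex $y$ for each member. A rejecting step lists at most $|Y(a)|+1$ vertices. The total is $\tO(|C|+|Y(a)|)$.

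\emph{Rejections are correct.} Suppose that $G$ is $2K_2$-free, so that~\eqref{eq:nested} holds and $y\in T_b$. In case 1, the listed set is $T_b\subseteq Y(a)$. If it contained a vertex marked by a chain with first member $f$, then Claim~\ref{cl:laminar} would give $T_b\subseteq T_f$. Then $y$ would be marked, which it is not.

In case 2, let $f$ be the first member of the chain. Since $y\in T_b\cap T_f$, the claim gives $T_b\subseteq T_f$. We also have $T_\ell\subseteq T_f$. Both $T_b$ and $T_\ell$ have size at least $2^j>|T_f|/2$, so they intersect. A second application of the claim gives $T_b\subseteq T_\ell$. Thus $Y(\ell)\subseteq Y(b)\subseteq Y(a)$, and the test succeeds.
\end{proof}

\section{Lower Bounds}\label{sec:lb}
The reductions in this section are standard; compare~\cite{FKLL15,DVV19}. We include them to check that they preserve sparsity.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
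Let $G$ be the input graph, with its isolated vertices removed.

For item 2, we build a graph $G'$ as follows.
\begin{itemize}
\item For $K_3+K_1$, add one isolated vertex.
\item For the paw (a triangle with a pendant edge), attach a new pendant vertex to each vertex.
\item For the diamond, replace each vertex by two nonadjacent copies of it.
\item For $K_4$, add one vertex adjacent to all others.
\end{itemize}
In each case, $G'$ has $O(n)$ vertices and $O(m)$ edges, and it contains an induced $F$ exactly when $G$ contains a triangle.

The patterns in item 1 are the complements of $K_3+K_1$, the paw and the diamond. We run the assumed algorithm on the complement of the corresponding graph $G'$, which has $O(n^2)$ edges. For item 4, we run it on the complement of $G$.

For item 3, take the bipartite double cover of $G$. It has vertices $v_0,v_1$ for each vertex $v$, and edges $u_0v_1,v_0u_1$ for each edge $uv$. It contains a $4$-cycle exactly when $G$ does, and every $4$-cycle in a bipartite graph is induced.
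\end{proof}

\section{Additional Results}\label{sec:add}
We now treat the remaining forests, using four known results.
\begin{itemize}
\item An induced $P_4$ can be detected deterministically in $O(n+m)$ time~\cite{CPS85}.
\item In a $k$-vertex graph, an induced diamond can be detected deterministically in $\tO(k^\omega)$ time~\cite{VWWY15}.
\item In a $k$-vertex graph, an induced $C_4$ can be detected with high probability in $\tO(k^\omega)$ time~\cite{VWWY15}.
\item A graph has no induced paw if and only if each connected component is triangle-free or complete multipartite~\cite{Ola88}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:forests}]
The case $F=P_4$ is known, and $F=K_{1,3}$ is Theorem~\ref{thm:claw}.

\paragraph{The pattern $2K_2$.}
Apply Theorem~\ref{thm:2k2}. If it outputs a set $C$, test the complement of $G[C]$ for an induced $C_4$. Repeating the test $O(\log n)$ times makes the error probability polynomially small in $n$.

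\paragraph{The pattern $P_3+K_1$.}
This is the complement of the paw, and the bound follows quickly from Olariu's theorem. The graph $G$ avoids the pattern if and only if, for every connected component $S$ of the complement of $G$, the graph $G[S]$ is a disjoint union of cliques or has no independent triple.

We find the sets $S$ in $\tO(n+m)$ time by searching the complement while keeping a list of unvisited vertices. Each inspection of a list entry either removes the entry or is charged to an edge of $G$. Testing for a disjoint union of cliques takes linear time. Lemma~\ref{lem:triple} tests for independent triples in total time $\sum_S\tO((\sqrt{e(S)}+1)^\omega)=\tO(n+m^{\omega/2})$.

\paragraph{The pattern $K_2+2K_1$.}
Compute a maximal matching, of size $\mu$, with vertex set $C$. Let $Y=V(G)\setminus C$, which is independent.

Suppose that $\mu\ge2\sqrt m$. Some matching edge $uv$ has $\deg u+\deg v\le2m/\mu\le\sqrt m$. So at least $3\sqrt m$ vertices of $C$ lie outside $N(u)\cup N(v)$. They form more than $m$ pairs, so two of them are nonadjacent, and $G$ contains the pattern.

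Now let $\mu<2\sqrt m$. If some $a\in C$ has a neighbor and two non-neighbors in $Y$, then $G$ again contains the pattern. Otherwise, each $a\in C$ is adjacent to no vertex of $Y$ or misses at most one. Hence all but at most $|C|$ vertices of $Y$ have the same neighborhood. We keep four of these twins and delete the others, which does not change the answer. The remaining graph has $O(\sqrt m)$ vertices, and we test its complement for a diamond.
\end{proof}

\appendix
\section{Missing Proofs}\label{app}
\begin{proof}[Proof of Lemma~\ref{lem:diff}]
We use the naming technique of Karp, Miller and Rosenberg~\cite{KMR72}. Place the vertices of $Y$ at the leaves of a complete binary tree of depth $O(\log n)$. For each $a\in C$, store the subtree formed by the nodes that have a leaf of $Y(a)$ below them. These subtrees have $O(m\log n)$ nodes in total.

We give each stored node a positive integer name, and treat absent nodes as having name $0$. Stored leaves get name $1$. Going up one level at a time, we sort the stored nodes by the pair of names of their children, and give two nodes the same name exactly when their pairs agree. By induction, $a$ and $b$ have the same name at a tree node if and only if $Y(a)$ and $Y(b)$ contain the same leaves below it.

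To answer a query, run a depth-first search on the two subtrees together, entering only nodes where the names differ. Every such node has an element of $Y(a)\triangle Y(b)$ below it. So the search reaches a new element, or terminates, within $O(\log n)$ steps.
\end{proof}

\begin{thebibliography}{VWWY15}
\small
\bibitem[AAF26]{AAF26} A. Abboud, S. Akmal, N. Fischer. A truly subcubic combinatorial algorithm for induced 4-cycle detection. SODA 2026.
\bibitem[ADV+25]{ADV25} J. Alman, R. Duan, V. Vassilevska Williams, Y. Xu, Z. Xu, R. Zhou. More asymmetry yields faster matrix multiplication. SODA 2025.
\bibitem[AK26]{AK26} P. Agrawal, B. Komarath. Faster algorithms for finding small induced patterns in sparse host graphs. arXiv:2610.00567, 2026.
\bibitem[AYZ97]{AYZ97} N. Alon, R. Yuster, U. Zwick. Finding and counting given length cycles. \emph{Algorithmica} 17, 1997.
\bibitem[BKS18]{BKS18} M. Bl\"aser, B. Komarath, K. Sreenivasaiah. Graph pattern polynomials. FSTTCS 2018.
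\bibitem[CEVW26]{CEVW26} K. Censor-Hillel, T. Even, V. Vassilevska Williams, N. Wallheimer. Witness-sensitive detection of induced diamonds. arXiv:2605.09006, 2026.
\bibitem[CPS85]{CPS85} D. Corneil, Y. Perl, L. Stewart. A linear recognition algorithm for cographs. \emph{SIAM J. Comput.} 14, 1985.
\bibitem[CS08]{CS08} M. Chudnovsky, P. Seymour. Claw-free graphs. V. Global structure. \emph{J. Combin. Theory Ser. B} 98, 2008.
\bibitem[DV22]{DV22} M. Dalirrooyfard, V. Vassilevska Williams. Induced cycles and paths are harder than you think. FOCS 2022.
\bibitem[DVV19]{DVV19} M. Dalirrooyfard, T. D. Vuong, V. Vassilevska Williams. Graph pattern detection: hardness for all induced patterns and faster non-induced cycles. STOC 2019.
\bibitem[EG04]{EG04} F. Eisenbrand, F. Grandoni. On the complexity of fixed parameter clique and dominating set. \emph{Theoret. Comput. Sci.} 326, 2004.
\bibitem[FKLL15]{FKLL15} P. Floderus, M. Kowaluk, A. Lingas, E.-M. Lundell. Induced subgraph isomorphism: are some patterns substantially easier than others? \emph{Theoret. Comput. Sci.} 605, 2015.
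\bibitem[FOS14]{FOS14} Y. Faenza, G. Oriolo, G. Stauffer. Solving the weighted stable set problem in claw-free graphs via decomposition. \emph{J. ACM} 61, 2014.
\bibitem[GS19]{GS19} L. Gishboliner, A. Shapira. Efficient removal without efficient regularity. \emph{Combinatorica} 39, 2019.
\bibitem[IR78]{IR78} A. Itai, M. Rodeh. Finding a minimum circuit in a graph. \emph{SIAM J. Comput.} 7, 1978.
\bibitem[KKM00]{KKM00} T. Kloks, D. Kratsch, H. M\"uller. Finding and counting small induced subgraphs efficiently. \emph{Inform. Process. Lett.} 74, 2000.
\bibitem[KMR72]{KMR72} R. Karp, R. Miller, A. Rosenberg. Rapid identification of repeated patterns in strings, trees and arrays. STOC 1972.
\bibitem[LP86]{LP86} L. Lov\'asz, M. Plummer. \emph{Matching Theory}. North-Holland, 1986.
\bibitem[Min80]{Min80} G. Minty. On maximal independent sets of vertices in claw-free graphs. \emph{J. Combin. Theory Ser. B} 28, 1980.
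\bibitem[NS21]{NS21} P. Nobili, A. Sassano. An $O(n^2\log n)$ algorithm for the weighted stable set problem in claw-free graphs. \emph{Math. Program.} 186, 2021.
\bibitem[Ola88]{Ola88} S. Olariu. Paw-free graphs. \emph{Inform. Process. Lett.} 28, 1988.
\bibitem[Ope26]{Ope26} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.
\bibitem[Sbi80]{Sbi80} N. Sbihi. Algorithme de recherche d'un stable de cardinalit\'e maximum dans un graphe sans \'etoile. \emph{Discrete Math.} 29, 1980.
\bibitem[VWWY15]{VWWY15} V. Vassilevska Williams, J. Wang, R. Williams, H. Yu. Finding four-node subgraphs in triangle time. SODA 2015.
\end{thebibliography}

\end{document}
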